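\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bSig}{\mathbf{\Sigma}}\newcommand{\zero}{\mathbf{0}}
\newcommand{\va}{\boldsymbol{a}}\newcommand{\vb}{\boldsymbol{b}}\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vn}{\boldsymbol{n}}\newcommand{\vs}{\boldsymbol{s}}\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}\newcommand{\vw}{\boldsymbol{w}}\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\CN}{\mathcal{CN}}\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

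\begin{document}
\title{A Data-Processing Proof of the Noisy-Interference Sum-Rate Capacity of Vector Gaussian Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Shang, Chen, Kramer and Poor on the sum-rate capacity of vector Gaussian interference channels with noisy interference. The converse compares the code with Gaussian inputs and applies data processing three times. It uses no worst-noise lemma, no conditional maximum-entropy lemma and no matrix inversion identities. Singular auxiliary covariance matrices are allowed, so that Z interference becomes a special case. The results of the same authors for very strong, aligned strong and mixed interference are also recovered.
\end{abstract}

\section{Introduction}

In an interference channel (IC), two sender--receiver pairs share a medium and each receiver hears both senders. The capacity region of the scalar Gaussian IC is known when the interference is very strong \cite{Carleial} or strong \cite{HK,Sato}, in which case the receivers can decode it. At the other extreme, the genie-aided bounds of \cite{ETW} were refined in \cite{SKC,MK,AV09} to identify a regime of \emph{noisy interference}, where decoders that treat the interference as noise attain the sum-rate capacity.

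We consider the vector, or multiple-input multiple-output (MIMO), IC
\begin{equation}
\vy_1=\bH_1\vx_1+\bH_2\vx_2+\vz_1,\qquad
\vy_2=\bH_3\vx_1+\bH_4\vx_2+\vz_2.
\label{eq:model}
\end{equation}
The $\bH_k$ are fixed complex matrices of any rank and any compatible sizes. The noises $\vz_i\sim\CN(\zero,\bI)$ are independent and identically distributed (i.i.d.) in time. The two messages are independent, and a code of length $n$ must satisfy
\begin{equation}
\sum_{j=1}^n E\big[\vx_{ij}\vx_{ij}^\dagger\big]\preceq n\bS_i,\qquad i=1,2,
\label{eq:constraint}
\end{equation}
for given, possibly singular, matrices $\bS_i\succeq\zero$.

Shang, Chen, Kramer and Poor \cite{SCKP} extended the scalar results to this channel. Their central result is the two-sided noisy-interference theorem \cite[Theorem 6]{SCKP}. Its proof has three ingredients. The first is a conditional maximum-entropy bound for sequences, based on \cite{Thomas} and on the concavity of a log-determinant ratio \cite[Lemmas 1 and 2]{SCKP}. The second is a version of the worst additive noise lemma of \cite{DC} \cite[Lemma 3]{SCKP}. The third is a criterion for Gaussian Markov chains, obtained from matrix inversion identities \cite[Lemmas 4 and 5]{SCKP}. Later work on trace constraints keeps this design. Annapureddy and Veeravalli \cite{AV11} arrange it as a useful-genie lemma and a smart-genie lemma, and Shang and Poor \cite{SP} invoke Lemmas 2 and 3 of \cite{SCKP} directly. Useful and smart genies also underlie the recent finite-alphabet results of \cite{Qu}.

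The proof given here needs none of the three ingredients. One extra channel use turns (\ref{eq:constraint}) into an equality. The amount by which each user's mutual information exceeds its Gaussian value is then exactly a difference of two relative entropies. Data processing bounds this excess by a quantity that changes sign when the users are exchanged, so the total excess is at most zero.

Several of the tools are borrowed. Our auxiliary signals $\vs_i$ are the genie signals of \cite{ETW}, with the noise correlation used in \cite{SKC,MK,AV09,SCKP}. Cancelling terms between the two users goes back to El Gamal and Costa \cite{EC}, and adding a coordinate to exhaust a power constraint goes back to Shannon \cite{Shannon}. The closest use of relative entropy that we know is by Rioul \cite[Lemma 4]{Rioul}, who applies data processing against a Gaussian reference to obtain Sato's corner point of the scalar one-sided channel. What we add is the two-sided inequality (\ref{eq:key}) below and its five-line derivation.

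Section II states the results, Section III gives two examples, and Section IV contains the proofs. We use the following notation.
\begin{itemize}
\item $\mathbf{X}^\dagger$ is the conjugate transpose and $|\mathbf{X}|$ the determinant of $\mathbf{X}$. We write $\mathbf{X}\preceq\mathbf{Y}$ if $\mathbf{Y}-\mathbf{X}$ is positive semi-definite.
\item $\CN(\zero,\bK)$ is the circularly symmetric complex Gaussian law with covariance $\bK\succeq\zero$.
\item $h$ is differential entropy, $I$ is mutual information and $D(\cdot\|\cdot)$ is relative entropy, all in nats.
\end{itemize}

\section{Main Results}

Let $\cB_i=\{\bB:\bB\bS_i=\zero\}$, and define
\begin{align*}
\bK_1&=\bI+\bH_2\bS_2\bH_2^\dagger, & \bK_2&=\bI+\bH_3\bS_1\bH_3^\dagger,\\
C_1&=\log\big|\bI+\bH_1\bS_1\bH_1^\dagger\big|, & C_2&=\log\big|\bI+\bH_4\bS_2\bH_4^\dagger\big|,\\
M_1&=\log\big|\bK_1+\bH_1\bS_1\bH_1^\dagger\big|, & M_2&=\log\big|\bK_2+\bH_4\bS_2\bH_4^\dagger\big|,\\
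T_1&=M_1-\log|\bK_1|, & T_2&=M_2-\log|\bK_2|.
\end{align*}
Thus $T_i$ is the rate of user $i$ when the inputs are Gaussian and the interference is treated as noise.

\subsection{Sum-rate capacity under noisy interference}

\begin{theorem}\label{th:noisy}
Suppose that matrices $\bA_i$, $\bB_i\in\cB_i$ and Hermitian matrices $\bSig_i$, $i=1,2$, satisfy
\begin{gather}
\begin{bmatrix}\bI-\bSig_2&\bA_1\\ \bA_1^\dagger&\bSig_1\end{bmatrix}\succeq\zero,\qquad
\begin{bmatrix}\bI-\bSig_1&\bA_2\\ \bA_2^\dagger&\bSig_2\end{bmatrix}\succeq\zero,
\label{eq:blocks}\\
\bH_3=\bA_1^\dagger\bK_1^{-1}\bH_1+\bB_1,\qquad
\bH_2=\bA_2^\dagger\bK_2^{-1}\bH_4+\bB_2.
\label{eq:align}
\end{gather}
Then the channel (\ref{eq:model}) has sum-rate capacity $T_1+T_2$.
\end{theorem}

Theorem 6 of \cite{SCKP} has the same conclusion. It assumes (\ref{eq:align}), positive definite $\bSig_1$ and $\bSig_2$, and
\[
\bA_1^\dagger\bA_1\preceq\bSig_1\preceq\bI-\bA_2\bSig_2^{-1}\bA_2^\dagger,\qquad
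\bA_2^\dagger\bA_2\preceq\bSig_2\preceq\bI-\bA_1\bSig_1^{-1}\bA_1^\dagger.
\]
By Schur complements, the two right-hand inequalities are then equivalent to (\ref{eq:blocks}). Theorem \ref{th:noisy} therefore contains that result in full.

Since the $\bSig_i$ may now be singular, we can take $\bA_1=\zero$, $\bB_1=\zero$, $\bSig_1=\zero$ and $\bSig_2=\bI$. With $\bA_2=\bA$ and $\bB_2=\bB$, this gives the result for Z interference \cite[Theorem 5]{SCKP}.

\begin{proposition}\label{pr:Z}
If $\bH_3=\zero$ and
\begin{equation}
\bH_2=\bA^\dagger\bH_4+\bB\quad\text{with }\bA^\dagger\bA\preceq\bI\text{ and }\bB\in\cB_2,
\label{eq:weak}
\end{equation}
then the sum-rate capacity is $T_1+C_2$.
\end{proposition}

\subsection{Capacity region under very strong or aligned strong interference}

The interference at receiver $i$ is \emph{very strong} if $M_i\ge C_1+C_2$. It is \emph{aligned strong} at receiver 1 if $\bH_4=\bA\bH_2+\bB$ for some $\bA$ with $\bA^\dagger\bA\preceq\bI$ and some $\bB\in\cB_2$. At receiver 2, the corresponding condition is $\bH_1=\bA\bH_3+\bB$ with $\bA^\dagger\bA\preceq\bI$ and $\bB\in\cB_1$.

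\begin{theorem}\label{th:strong}
If each receiver has very strong or aligned strong interference, then the capacity region is
\[
\big\{(R_1,R_2):\ 0\le R_1\le C_1,\ \ 0\le R_2\le C_2,\ \ R_1+R_2\le\min\{M_1,M_2\}\big\}.
\]
If $\bH_3=\zero$ and receiver 1 has very strong or aligned strong interference, the same holds with $M_1$ in place of $\min\{M_1,M_2\}$.
\end{theorem}

This covers Theorems 1--4 of \cite{SCKP}. The bound $M_i$ is redundant when the interference at receiver $i$ is very strong.

\subsection{Sum-rate capacity under mixed interference}

\begin{theorem}\label{th:mixed}
If (\ref{eq:weak}) holds and receiver 2 has aligned strong interference, then the sum-rate capacity is $\min\{M_2,\,T_1+C_2\}$.
\end{theorem}

This is Theorem 7 of \cite{SCKP}. We do not revisit the auxiliary criteria of that paper, its variants for other power constraints, or its min--max extension for the Z channel.

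\section{Numerical Results}

\begin{example}
Let $\bH_1=\bH_4=1$, $\bH_2=\sqrt a$, $\bH_3=\sqrt b$ and $\bS_i=P_i$. Then (\ref{eq:align}) holds with $\bA_1=\sqrt b\,(1+aP_2)$, $\bA_2=\sqrt a\,(1+bP_1)$ and $\bB_i=0$. The choice $\bSig_i=\bA_i$ satisfies (\ref{eq:blocks}) whenever
\[
\sqrt a\,(1+bP_1)+\sqrt b\,(1+aP_2)\le1,
\]
which is the condition of \cite{SKC,MK,AV09}.
\end{example}

\begin{example}
Let $\bH_1=\bH_4=\bS_1=\bS_2=\bI$, $\bH_2=\diag[1,0]$ and $\bH_3=\diag[0,1]$. Then (\ref{eq:align}) forces $\bA_1=\diag[0,1]$ and $\bA_2=\diag[1,0]$. Taking $\bSig_i=\bA_i$ satisfies (\ref{eq:blocks}), so the sum-rate capacity is $2\log3$. Here (\ref{eq:blocks}) has no positive definite solution, because it forces the second diagonal entry of $\bSig_2$ to vanish.
\end{example}

\section{Proofs of the Main Results}

\subsection{Preliminaries}

Given two probability laws $P$ and $Q$, write $D(\va)=D(P_{\va}\|Q_{\va})\in[0,\infty]$ for the relative entropy between the two distributions of a random vector $\va$. Entropies and mutual informations are always taken under $P$. We need three textbook facts.

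\begin{lemma}\label{le:facts}
\mbox{}
\begin{enumerate}
\item[(i)] If $\vb$ is a function of $(\va,\vg)$, where $\vg$ is independent of $\va$ under both laws and has the same distribution under both, then $D(\vb)\le D(\va)$.
\item[(ii)] If $\va$ and $\vb$ are independent under $Q$, then $D(\va,\vb)=D(\va)+D(\vb)+I(\va;\vb)$.
\item[(iii)] If $\va=(\va_1,\dots,\va_N)$ is i.i.d.\ $\CN(\zero,\bK)$ under $Q$, with $\bK$ invertible, and $\sum_jE_P[\va_j\va_j^\dagger]=N\bK$, then $h(\va)=N\log|\pi e\bK|-D(\va)$.
\end{enumerate}
\end{lemma}
Proof: See the Appendix.

Achievability in all three theorems comes from standard random coding \cite[Section 6.2]{EK}. Draw the codebooks from $\CN(\zero,(1-\delta)\bS_i)$, so that (\ref{eq:constraint}) holds with probability tending to one, and let $\delta\to0$. Receiver $i$ can recover its message if
\begin{equation}
R_i<T_i,\qquad\text{or if}\qquad R_i<C_i\ \text{ and }\ R_1+R_2<M_i.
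\label{eq:ach}
\end{equation}
In the first case it treats the interference as noise. In the second it uses simultaneous nonunique decoding.

\subsection{Proof of Theorem \ref{th:noisy}}

The sum rate $T_1+T_2$ is achievable by (\ref{eq:ach}). For the converse, take codes of length $n$ with vanishing error probability. From now on $\vx_i,\vy_i,\dots$ denote whole blocks, on which matrices act letter by letter. All noises are i.i.d.\ in time and independent of the inputs.

\emph{Step 1: Meeting the constraint with equality.}
Subtract from each input its mean. This preserves (\ref{eq:constraint}) and the mutual informations. Then append to $\vx_i$ one independent zero-mean Gaussian letter with covariance $(n+1)\bS_i-\sum_{j\le n}E[\vx_{ij}\vx_{ij}^\dagger]\succeq\zero$. This cannot decrease $I(\vx_i;\vy_i)$. With $N=n+1$, Fano's inequality and the construction give
\begin{equation}
nR_i\le I(\vx_i;\vy_i)+o(n),\qquad \sum_{j=1}^NE\big[\vx_{ij}\vx_{ij}^\dagger\big]=N\bS_i.
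\label{eq:exact}
\end{equation}
Let $P$ be the law of this system. Let $Q$ be its law when the inputs are instead independent and i.i.d.\ $\CN(\zero,\bS_i)$, the noises being unchanged. Under both laws, $\bB\vx_i=\zero$ almost surely for every $\bB\in\cB_i$, because $E\|\bB\vx_i\|^2=N\tr(\bB\bS_i\bB^\dagger)=0$.

The inputs are independent and have mean zero. By (\ref{eq:exact}), any fixed linear combination of inputs and noises therefore has the same time-averaged covariance under $P$ and $Q$. So Lemma \ref{le:facts}(iii) applies to $\vy_i$ and to the interference-plus-noise terms
\[
\vu_1=\bH_2\vx_2+\vz_1,\qquad \vu_2=\bH_3\vx_1+\vz_2.
\]
Their entropies are finite, being at least $h(\vz_i)$, and we obtain the identity
\begin{equation}
I(\vx_i;\vy_i)=h(\vy_i)-h(\vu_i)=NT_i+D(\vu_i)-D(\vy_i).
\label{eq:identity}
\end{equation}

\emph{Step 2: Data processing.}
Let $\vs_1=\bH_3\vx_1+\vn_1$ and $\vs_2=\bH_2\vx_2+\vn_2$, where $\vn_i\sim\CN(\zero,\bSig_i)$. We claim that
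\begin{equation}
D(\vu_1)+D(\vs_1)\le D(\vy_1)+D(\vs_2).
\label{eq:key}
\end{equation}
Each term depends only on the two distributions of its own argument, so we are free to couple the noises. Let $(\vv,\vn_1)$ be circularly symmetric Gaussian and independent of $\vn_2$, with the first matrix in (\ref{eq:blocks}) as its covariance. Take $\vz_1=\vv+\vn_2$, which has covariance $\bI$. Put
\[
\bF=\bA_1^\dagger\bK_1^{-1},\qquad \vw=\vn_1-\bF\vu_1.
\]
Then $\vu_1=\vs_2+\vv$. Also $\bF\bH_1\vx_1=\bH_3\vx_1$ by (\ref{eq:align}), so $\vs_1=\bF\vy_1+\vw$.

Under both laws, $\vx_1$ is independent of $(\vu_1,\vw)$. Under $Q$, the vectors $\vw$ and $\vu_1$ are jointly circularly symmetric Gaussian, with per-letter cross-covariance $\bA_1^\dagger-\bF\bK_1=\zero$. Hence, under $Q$, $\vw$ is independent of $(\vx_1,\vu_1)$ and thus of $\vy_1$. It follows that
\begin{align*}
D(\vu_1)+D(\vs_1)
&\overset{(a)}{\le}D(\vu_1)+D(\vy_1,\vw)\\
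&\overset{(b)}{=}D(\vu_1)+D(\vy_1)+D(\vw)+I(\vy_1;\vw)\\
&\overset{(c)}{\le}D(\vu_1)+D(\vy_1)+D(\vw)+I(\vu_1;\vw)\\
&\overset{(d)}{=}D(\vy_1)+D(\vu_1,\vw)\\
&\overset{(e)}{\le}D(\vy_1)+D(\vs_2).
\end{align*}
Equalities (b) and (d) are Lemma \ref{le:facts}(ii). The three inequalities are data processing. In (a), $\vs_1$ is a function of $(\vy_1,\vw)$. In (c), $\vy_1=\vu_1+\bH_1\vx_1$ with $\vx_1$ independent of $(\vu_1,\vw)$. In (e), $(\vu_1,\vw)$ is a function of $\vs_2$ and the independent noise $(\vv,\vn_1)$. This proves (\ref{eq:key}).

\emph{Step 3: Cancellation.}
We check that $D(\vs_1)$ is finite; the same argument covers $D(\vs_2)$. If $\bSig_1$ is invertible, as in \cite{SCKP}, this follows from Lemma \ref{le:facts}(iii) and $h(\vs_1)\ge h(\vn_1)>-\infty$. In general, (\ref{eq:blocks}) implies $\ker\bSig_1\subseteq\ker\bA_1$. The letters of $\bH_3\vx_1=\bA_1^\dagger\bK_1^{-1}\bH_1\vx_1$ then lie in the range of $\bSig_1$, and the same reasoning applies within that subspace. If the subspace is $\{\zero\}$, then $D(\vs_1)=0$.

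Now (\ref{eq:identity}) and (\ref{eq:key}), together with their counterparts for user 2, give
\begin{align*}
I(\vx_1;\vy_1)&\le NT_1+D(\vs_2)-D(\vs_1),\\
I(\vx_2;\vy_2)&\le NT_2+D(\vs_1)-D(\vs_2).
\end{align*}
Adding these and using (\ref{eq:exact}) yields $n(R_1+R_2)\le(n+1)(T_1+T_2)+o(n)$. Letting $n\to\infty$ completes the proof.\hfill$\blacksquare$

For comparison with \cite{SCKP}, inequality (c) corresponds to revealing $\vs_1$ to receiver 1. Inequalities (a) and (e) do the work of Lemmas 1--3 of that paper. The single equation $\bA_1^\dagger-\bF\bK_1=\zero$ does the work of its Lemmas 4 and 5.

\subsection{Proof of Theorem \ref{th:strong}}

Achievability follows from (\ref{eq:ach}); note that $T_2=C_2$ when $\bH_3=\zero$. For the converse we use Step 1, which holds for every channel. Data processing and Lemma \ref{le:facts}(iii) give
\begin{equation}
I(\vx_2;\vy_2)\le I(\vx_2;\bH_4\vx_2+\vz_2)\le NC_2.
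\label{eq:single}
\end{equation}
Thus $R_2\le C_2$, and likewise $R_1\le C_1$. If the interference at receiver 1 is very strong, these bounds imply $R_1+R_2\le M_1$.

If it is aligned strong, then $\bH_4\vx_2+\vz_2$ can be realized as $\bA\vu_1+\vg$ with an independent noise $\vg\sim\CN(\zero,\bI-\bA\bA^\dagger)$. Hence $I(\vx_2;\vy_2)\le I(\vx_2;\vu_1)=h(\vu_1)-h(\vz_1)$, and
\[
I(\vx_1;\vy_1)+I(\vx_2;\vy_2)\le h(\vy_1)-h(\vz_1)=NM_1-D(\vy_1)\le NM_1.
\]
So $R_1+R_2\le M_1$ in this case too. Receiver 2 is treated symmetrically.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:mixed}}

The preceding proof gives $R_1+R_2\le M_2$. Replacing $\bH_3$ by $\zero$ leaves $I(\vx_1;\vy_1)$ unchanged and, by the first inequality in (\ref{eq:single}), does not decrease $I(\vx_2;\vy_2)$. The proof of Theorem \ref{th:noisy}, with the choices made for Proposition \ref{pr:Z}, then gives $R_1+R_2\le T_1+C_2$. By (\ref{eq:ach}), the pair $R_1=\min\{T_1,M_2-C_2\}$, $R_2=C_2$ lies in the capacity region, and it attains the smaller of the two bounds.\hfill$\blacksquare$

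\section*{Appendix: Proof of Lemma \ref{le:facts}}

Part (i) is the data-processing inequality for relative entropy. For (ii), both sides are infinite unless $P_{\va\vb}\ll Q_{\va}\times Q_{\vb}$. In that case, take the expectation under $P$ of
\[
\log\frac{dP_{\va\vb}}{d(Q_{\va}\times Q_{\vb})}
=\log\frac{dP_{\va}}{dQ_{\va}}+\log\frac{dP_{\vb}}{dQ_{\vb}}
+\log\frac{dP_{\va\vb}}{d(P_{\va}\times P_{\vb})}.
\]
For (iii), let $q$ be the density of $\va$ under $Q$. Then $D(\va)=-E_P[\log q(\va)]-h(\va)$, and
\[
-E_P[\log q(\va)]=N\log|\pi\bK|+\tr\Big(\bK^{-1}\sum_jE_P[\va_j\va_j^\dagger]\Big)=N\log|\pi e\bK|.
\]

\end{document}
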